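\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Stein-type model averaging: A short proof of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model averaging (MA) over nested least squares fits can be carried out by shrinking each increment between successive fits with a penalized Stein rule. Peng (2023) proved an oracle inequality for this procedure and deduced its asymptotic optimality. That proof treats weak and strong signals separately and imports its hardest estimate from Cavalier and Tsybakov (2002). This paper gives a self-contained three-step proof that treats all signals alike. One use of Stein's formula bounds the risk by the minimized penalized Mallows criterion plus the probabilities of retaining the blocks. Markov's inequality then charges the signal's share of each probability to the oracle risk, and only a central chi-square tail is left. The resulting inequality has smaller constants and needs no lower bound on the block sizes. The comparison with the best average of all nested models follows by a short rounding argument.
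\end{abstract}

\section{Introduction}

Model averaging (MA) estimates a regression function by a weighted combination of fitted models. For nested linear models, \citet{Hansen2007} proposed choosing the weights by Mallows' $C_p$. \citet{Peng2023} related this approach to shrinkage and constructed a Stein-type MA estimator from the penalized blockwise rule of \citet{CT2001,CT2002}. The central guarantee for that estimator, Theorem~2 of \citet{Peng2023}, bounds its risk by a multiple of the oracle risk, with a factor close to one, plus a sum of exponentially small terms. The asymptotic optimality of the method rests on this bound.

In the existing literature, such bounds have been reached in several ways. Following \citet{CT2002}, \citet{Peng2023} divides the blocks according to signal strength. For weak blocks, a Stein calculation is followed by an appeal to the proof of Proposition~1 of \citet{CT2002}. For strong blocks, a dominance theorem removes the positive part, and a second Stein calculation and Jensen's inequality are applied. The two bounds are then merged. \citet{Marteau2010} views the rule as the minimizer of a penalized risk estimate and gives a different proof, based on risk hulls and ordered processes, with unspecified constants. The block thresholding inequality of \citet{Cai1999} has a chi-square tail as its remainder, but its factor relative to the linear oracle is at least two \citep[see][]{Cai2012}. For the unpenalized rule, \citet{TR2019} have a very short argument through excess optimism. It costs $4\sigma^2$ in every block, and this is the cost that the penalty is meant to remove.

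This paper shows that the argument of \citet{TR2019} needs only one more observation to give the penalized inequality in full. The cost $4\sigma^2$ is paid only when a block is retained. The squared norm of a block is distributed as a central chi-square plus a nonnegative variable whose mean is the signal energy. Markov's inequality for the latter variable bounds its contribution to the retention probability by a multiple of the oracle weight, whatever the signal. This removes the case distinction, the dominance theorem, the second Stein calculation and the imported proposition.

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:main} states the results and identifies the borrowed ingredients, and Section~\ref{sec:disc} discusses the scope of the method. The proofs are in the Appendix; the main one is Section~\ref{app:main}.

\section{Problem setup}\label{sec:setup}

We observe $\by\sim N(\bmu,\sigma^2\bI_n)$, where $\sigma^2>0$ is known and $\bmu$ lies in the column space of a fixed $n\times p_n$ matrix of rank $p_n$. Let $\bP_k$ be the orthogonal projection onto the span of its first $k$ columns, with $\bP_0=\mathbf 0$. A candidate model set is a set of sizes $\cM=\{k_1,\ldots,k_M\}$ with $0=k_0<k_1<\cdots<k_M\le p_n$. The set of all nested models is $\cM_a=\{1,\ldots,p_n\}$. Put
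\[
d_m=k_m-k_{m-1},\qquad \bD_m=\bP_{k_m}-\bP_{k_{m-1}} .
\]
The $\bD_m$ are mutually orthogonal projections of ranks $d_m$.

A weight vector $\bw\in\mathbb R^M$ defines the MA estimator
\[
\hat\bmu_{\bw}=\sum_{m=1}^M w_m\bP_{k_m}\by=\sum_{m=1}^M\gamma_m\bD_m\by,
\qquad \gamma_m=\sum_{j=m}^Mw_j .
\]
Let $R^*(\cM)$ be the minimum of $\E\|\hat\bmu_{\bw}-\bmu\|^2$ over the unit simplex. Let $\tilde R^*(\cM)$ be its minimum over the larger set on which $\gamma_m\in[0,1]$ for all $m$, so that $\tilde R^*(\cM)\le R^*(\cM)$. In \citet{Peng2023} these are written $R_n(\bw^*|\cM,\bmu)$ and $R_n(\tilde\bw^*|\cM,\bmu)$.

Define
\[
b_m=\frac{\|\bD_m\bmu\|^2}{\sigma^2},\qquad a_m=\frac{b_m}{d_m+b_m},\qquad B=\|(\bI-\bP_{k_M})\bmu\|^2 .
\]
By orthogonality, the risk of $\hat\bmu_{\bw}$ is $\sigma^2\sum_m\{(1-\gamma_m)^2b_m+\gamma_m^2d_m\}+B$. The $m$-th summand is smallest at $\gamma_m=a_m$, and hence
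\begin{equation}\label{eq:oracle}
\tilde R^*(\cM)=\sigma^2\sum_{m=1}^Md_ma_m+B .
\end{equation}

\section{Oracle inequalities for Stein-type MA}\label{sec:main}

\subsection{Penalized blockwise Stein method}

Given penalty factors $\varphi_m>0$, the Stein-type MA estimator is
\[
\hat\bmu=\sum_{m=1}^M\hat\gamma_m\bD_m\by,\qquad
\hat\gamma_m=\left(1-\frac{\sigma^2d_m(1+\varphi_m)}{\|\bD_m\by\|^2}\right)_+ .
\]
Theorem~2 of \citet{Peng2023} assumes that $1/d_m\le(1-\varphi_m)/4$ for all $m$ and that
\[
\sum_{m=1}^M\exp\left\{-\frac{d_m\varphi_m^2}{16(1+2\sqrt{\varphi_m})^2}\right\}\le c_1 .
\]
Its conclusion is that, for all $n$ and $\bmu$,
\begin{equation}\label{eq:peng}
\E\|\hat\bmu-\bmu\|^2\le(1+\bar\varphi)\tilde R^*(\cM)+8c_1\sigma^2,
\qquad \bar\varphi=\max_m\left\{2\varphi_m+\frac{16}{d_m\varphi_m}\right\}.
\end{equation}
We prove the following stronger statement.

\begin{theorem}\label{thm:main}
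For every $n$, $\bmu$ and $\cM$, and all $\varphi_1,\ldots,\varphi_M>0$,
\begin{equation}\label{eq:main}
\E\|\hat\bmu-\bmu\|^2\le(1+\psi)\tilde R^*(\cM)+4c\sigma^2,
\end{equation}
where
\[
\psi=\max_m\left\{2\varphi_m+\frac{8+4\varphi_m}{d_m\varphi_m}\right\},\qquad
c=\sum_{m=1}^M\exp\left\{-\frac{d_m\varphi_m^2}{16+8\varphi_m}\right\}.
\]
\end{theorem}

Under the assumptions of \citet{Peng2023} we have $\varphi_m<1$, so $8+4\varphi_m<16$ and $\psi\le\bar\varphi$. Also $16+8\varphi_m\le16(1+2\sqrt{\varphi_m})^2$, so $c\le c_1$. Thus \eqref{eq:main} implies \eqref{eq:peng}, with $4c_1$ in place of $8c_1$.

\subsection{Candidate model set}

The next result replaces the benchmark $\tilde R^*(\cM)$ by the risk of the best convex combination of all nested models.

\begin{theorem}\label{thm:full}
Suppose that $k_M=p_n$ and that, for some $\zeta\ge0$,
\begin{equation}\label{eq:growth}
k_m\le k_1+(1+\zeta)k_{m-1},\qquad m=2,\ldots,M .
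\end{equation}
Then, for every $n$ and $\bmu$,
\[
\E\|\hat\bmu-\bmu\|^2\le(1+\psi)(1+\zeta)R^*(\cM_a)+\{4c+k_1(1+\psi)\}\sigma^2 .
\]
\end{theorem}

Theorem~3 of \citet{Peng2023} gives this bound for large $n$, with $\bar\varphi$ and $8c_1$ in place of $\psi$ and $4c$, under the further condition $d_m\le(1+\zeta)d_{m-1}$ for $2\le m\le M$. Summing that condition gives \eqref{eq:growth}, so Theorem~\ref{thm:full} contains it.

For a concrete choice, take integers $\nu=\nu_n\to\infty$, and put $\rho=1/\log\nu$ and $x_m=\nu\rho(1+\rho)^{m-1}$. Let $M$ be the largest integer with $\nu+\sum_{m=2}^M\lfloor x_m\rfloor\le p_n$. The weakly geometric set $\cM^*$ has $k_1=\nu$, $d_m=\lfloor x_m\rfloor$ for $1<m<M$, and $k_M=p_n$. We recover Corollary~3 of \citet{Peng2023}.

\begin{corollary}\label{cor:full}
Fix $\sigma^2$ and $0<\tau<1/2$, and use $\cM^*$ with $\varphi_m=d_m^{-\tau}$. If $\nu_n=o\{R^*(\cM_a)\}$, then
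$\E\|\hat\bmu-\bmu\|^2\le\{1+o(1)\}R^*(\cM_a)$.
\end{corollary}

The last block of $\cM^*$ can be about twice as long as the one before it. Condition \eqref{eq:growth} allows this while $\zeta\to0$.

\subsection{Several remarks}

\begin{remark}[Sources of the argument]
The risk estimate in Step~1 of the main proof is standard; see, e.g., equation (5) of \citet{CZ2009}. The minimizing property in Step~2 appears in \citet{Marteau2010}. At $\varphi_m=0$, these two steps are the argument of \citet{TR2019}. The decomposition in Step~3 is the classical Poisson mixture form of the noncentral chi-square law \citep[see][]{Siegel1979}. Our contribution is to combine it with Markov's inequality, so that the three steps give \eqref{eq:main} directly. For Theorem~\ref{thm:full} we use the same grouped weights as \citet{Peng2023}, but evaluate them with the quadratic form for the MA risk found in \citet{Hansen2007}.
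\end{remark}

\begin{remark}[The unpenalized rule]
Steps~1 and~2 remain valid at $\varphi_m=0$, where $\bar\varphi$ is infinite. Bounding each retention probability by one then gives $\E\|\hat\bmu-\bmu\|^2\le\tilde R^*(\cM)+4M\sigma^2$. This is Corollary~2 of \citet{Peng2023}, without the condition $d_m>3$.
\end{remark}

\section{Discussion}\label{sec:disc}

The proof accounts for each term of the oracle inequality. The term $2\varphi_m$ is the penalty evaluated at the oracle weight. The term of order $1/(d_m\varphi_m)$ covers the chance that signal carries a block over its threshold, and the exponential term covers the chance that noise does so.

As in \citet{Peng2023}, the errors are Gaussian with a known common variance. Step~3 uses the equality of the variances within a block, so we make no claim about the heteroscedastic inverse problems also treated by \citet{CT2002}. It would be interesting to find an equally short proof when $\sigma^2$ is estimated.

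\appendix
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix a block $m$ and drop the index from $d_m,\varphi_m,a_m,b_m$. Write $\bD_m=\bU\bU^\top$, where $\bU$ has $d$ orthonormal columns, and put
\[
Y=\bU^\top\by/\sigma,\qquad \theta=\bU^\top\bmu/\sigma,\qquad S=\|Y\|^2,\qquad t=d(1+\varphi).
\]
Then $Y\sim N(\theta,\bI_d)$, $\|\theta\|^2=b$, and $\hat\gamma_m=g:=(1-t/S)_+$. The loss in this block is $\sigma^2\|gY-\theta\|^2$. Let
\[
C(x)=(1-x)^2S+(2x-1)d
\]
be the Mallows criterion for the weight $x$.

\medskip\noindent\emph{Step 1: Stein's formula.}
For a Lipschitz map $f:\mathbb R^d\to\mathbb R^d$, the formula of \citet{Stein1981} states that
\[
\E\|f(Y)-\theta\|^2=\E\{\|f(Y)-Y\|^2+2\operatorname{div}f(Y)-d\}.
\]
The map $f(Y)=gY$ is continuous, vanishes on $\{S\le t\}$, and has the bounded Jacobian $g\bI_d+2tYY^\top/S^2$ elsewhere. It is therefore Lipschitz, with divergence $dg+2(t/S)\mathbf 1\{S>t\}$ almost everywhere. Hence
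\begin{equation}\label{eq:s1}
\E\|gY-\theta\|^2\le\E\,C(g)+4\,\Prob(S>t).
\end{equation}

\noindent\emph{Step 2: Comparison with the oracle weight.}
The weight $g$ minimizes $C(x)+2d\varphi x=(1-x)^2S+2tx-d$ over $[0,1]$. Since $g\ge0$, this gives $C(g)\le C(a)+2d\varphi a$. As $\E S=d+b$ and $(1-a)(d+b)=d$, we have $\E\,C(a)=da$, and so
\begin{equation}\label{eq:s2}
\E\,C(g)\le(1+2\varphi)\,da .
\end{equation}

\noindent\emph{Step 3: The probability of retaining the block.}
The variable $S$ has the law of $V+W$, where $V\sim\chi^2_d$ and, independently, $W\sim\chi^2_{2N}$ with $N\sim\mathrm{Poisson}(b/2)$ and $\chi^2_0=0$. Indeed, both laws have Laplace transform $(1+2s)^{-d/2}e^{-bs/(1+2s)}$. Note that $W\ge0$ and $\E W=b$. With $h=\varphi/2$, we have $t=d(1+h)+dh$, so
\[
\Prob(S>t)\le\Prob(W>dh)+\Prob\{V>d(1+h)\}.
\]
The first probability on the right is at most $1$, and by Markov's inequality it is at most $b/(dh)$. Averaging these two bounds with weights $a$ and $1-a$, and using $(1-a)b=da$, shows that it is at most $a+a/h$. For the second, apply Markov's inequality to $e^{\lambda V}$ with $\lambda=h/(2+2h)$:
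\[
\Prob\{V>d(1+h)\}\le e^{-d\{h-\log(1+h)\}/2}\le e^{-dh^2/(4+4h)},
\]
because $h-\log(1+h)=\int_0^h s(1+s)^{-1}\,\mathrm ds\ge h^2/(2+2h)$. Therefore
\begin{equation}\label{eq:s3}
\Prob(S>t)\le\frac{2+\varphi}{d\varphi}\,da+\exp\left\{-\frac{d\varphi^2}{16+8\varphi}\right\}.
\end{equation}

Inserting \eqref{eq:s2} and \eqref{eq:s3} into \eqref{eq:s1} gives
\[
\E\|gY-\theta\|^2\le(1+\psi)\,da+4\exp\left\{-\frac{d\varphi^2}{16+8\varphi}\right\}.
\]
The total loss is the sum of the block losses plus $B$. Multiplying by $\sigma^2$, summing over the blocks and using \eqref{eq:oracle} proves \eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:full}}

Since the projections are nested,
\[
\E\langle\bP_i\by-\bmu,\bP_j\by-\bmu\rangle
=\|(\bI-\bP_{\max(i,j)})\bmu\|^2+\sigma^2\min(i,j)=:Q(i,j).
\]
Thus $R^*(\cM_a)=\sum_{i,j}w_iw_jQ(i,j)$ for some $\bw$ in the unit simplex of $\mathbb R^{p_n}$.

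Round each size $j$ up to the smallest $\kappa(j)\in\cM$ with $\kappa(j)\ge j$. By \eqref{eq:growth}, $\kappa(j)\le k_1+(1+\zeta)j$. Rounding up cannot increase the first term of $Q$, so
\[
Q(\kappa(i),\kappa(j))\le(1+\zeta)Q(i,j)+k_1\sigma^2 .
\]
The estimator $\sum_jw_j\bP_{\kappa(j)}\by$ is a convex combination of the fits in $\cM$. Hence
\[
\tilde R^*(\cM)\le\sum_{i,j}w_iw_jQ(\kappa(i),\kappa(j))\le(1+\zeta)R^*(\cM_a)+k_1\sigma^2,
\]
and Theorem~\ref{thm:main} completes the proof.\qed

\section{Proof of Corollary~\ref{cor:full}}

The full model has risk $p_n\sigma^2$, so $\nu=o(p_n)$. For large $n$ we therefore have $M\ge2$, and also $\rho\le1$ and $\nu\rho^2\ge2$. For $2\le m\le M$, the definition of $\cM^*$ gives
\[
x_m/2\le d_m\le x_m+x_{m+1}\le3x_m
\]
and
\[
k_{m-1}\ge\nu+\frac12\sum_{j=2}^{m-1}x_j
=\nu+\frac\nu2\{(1+\rho)^{m-1}-(1+\rho)\}\ge\frac{x_m}{2\rho}.
\]
Thus $d_m\le6\rho k_{m-1}$, and \eqref{eq:growth} holds with $\zeta=6\rho\to0$.

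Next, $\min_md_m\ge\nu\rho/2\to\infty$, so $\psi\le\max_m(2d_m^{-\tau}+12d_m^{\tau-1})\to0$. Finally, $d_m\ge\nu\rho^2(m-1)/2\ge m-1$ for $m\ge2$, so
\[
c\le1+\sum_{j\ge1}\exp(-j^{1-2\tau}/24)<\infty
\]
uniformly in large $n$. The additive term in Theorem~\ref{thm:full} is then $O(\nu)=o\{R^*(\cM_a)\}$.\qed

\end{document}
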